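\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Roman{section}.\Roman{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\bar\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{center}
{\large\bf A soliton obstruction to the bi(tri)-Hamiltonian structure\\[3pt]
of Generalized AKNS and DNLS hierarchies}

\bigskip
Claude. Autonomous unpublished manuscript

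\bigskip
{\bf ABSTRACT}
\end{center}

\noindent
We prove that for $n\ge2$ the focusing $sl(n+1)$ AKNS (Manakov) system and the
vector DNLS system have no real second or third Hamiltonian structure
compatible with the first one, and that a complex one must break the $U(n)$
symmetry. No form is assumed for the bracket, so the result covers every
prescription for $\pa_x^{-1}$ and every field dependent or nonlocal correction.
It holds for all irreducible Hermitian symmetric spaces except $\C P^1$. The
$sl(2)$ systems are therefore the only members of these families with a real or
an invariant bi-Hamiltonian structure.

\bigskip\bigskip

The second bracket of the Generalized AKNS hierarchy \cite{FK,AGZ} involves
$\pa_x^{-1}$. When this is kept as a formal symbol, the Jacobi identity and the
compatibility with the first bracket follow in any rank from the theory of
De Sole, Kac and Valeri \cite{DSK,DSKV}. To obtain a bracket of functions on
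phase space one has to choose a kernel for $\pa_x^{-1}$, and Blas Achic,
Ferreira, Gomes and Zimerman \cite{BFGZ} found that the choice matters. For
$sl(2)$ the skew kernel makes both the AKNS and the DNLS systems
tri-Hamiltonian (see also \cite{Magri,WHV}). For $sl(3)$ AKNS no single kernel
works, and they restored the Jacobi identity by using different kernels in
different entries. The third bracket, the higher ranks and the brackets of the
multicomponent DNLS system \cite{Fordy} were left open.

The repaired $sl(3)$ brackets are not real on the physical phase space
$r=-\bar q$, and they do not share the $U(2)$ symmetry of the equations. Here we
show that neither defect can be removed, in any rank and by any means. Take any
Poisson bracket that is compatible with the first one and is preserved by phase
rotations, translations and the time evolution. We prove that, if it is real or
invariant and $n\ge2$, then at the solitons it generates from the mass, the
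momentum and the energy the same flows as a constant multiple of the first
bracket. Hence it cannot satisfy a Lenard relation. The precise statements are
Theorems 1 and 2.

The known obstructions of Brouzet \cite{Brouzet} and Fernandes \cite{Fernandes}
(see also \cite{BB}) concern the energy as a function of the actions near a
Liouville torus. For solitons that function is the same for every $n$, and the
obstruction found here is of another kind. A second bracket would produce a
closed one-form measuring the phase of the soliton, and the sphere $S^{2n-1}$ of
polarizations carries such a form only for $n=1$. The restriction of recursion
operators to solitons goes back to Fuchssteiner and Oevel \cite{FO}. Our use of
the linearized equation follows Weinstein \cite{Weinstein}, and the last step is
in the spirit of Duistermaat and Heckman \cite{DH}. We also need a theorem of
Bolsinov, Konyaev and Matveev \cite{BKM}, stated where it is used. We do not
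classify the brackets that are both complex and non-invariant, and we make no
claim about real brackets for the defocusing AKNS system or for indefinite
reductions.

\section{AKNS}

On the slice $r=-\bar q$, and after $t\to-it$, the $sl(n+1)$ AKNS equations
become the focusing Manakov system \cite{Manakov}
\begin{equation}\label{nls}
iq_t=q_{xx}+2\{q,q,q\},\qquad \{u,v,w\}=\tfrac12\big((v,u)w+(v,w)u\big).
\end{equation}
Here $q$ takes values in $V=\C^n$, and the Hermitian product is antilinear in
its first entry. If $V$ is any simple positive Hermitian Jordan triple, the same
equation is the system of an arbitrary irreducible compact Hermitian symmetric
space \cite{FK,Svinolupov}. We treat all of them together, using the following
standard facts \cite[\S\S3, 5]{Loos}.

The Hermitian product satisfies $(\{u,v,w\},y)=(w,\{v,u,y\})$. The identity
component $K$ of the automorphism group of $V$ is compact and unitary, and it
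contains the phase rotations. The primitive solutions of $\{e,e,e\}=e$ form a
single $K$-orbit $Z$, and we normalize $(e,e)=1$. Each $e\in Z$ gives an
orthogonal decomposition with
\begin{equation}\label{peirce}
\begin{gathered}
V=\C e\oplus V_{1/2}\oplus V_0,\qquad T_eZ=i\R e\oplus V_{1/2},\\
\{e,e,v\}=jv,\quad \{e,v,e\}=0\qquad (v\in V_j,\ j=0,\tfrac12).
\end{gathered}
\end{equation}
The quotient $F=Z/U(1)$ is a flag manifold of $K$. Its complex dimension
$m=\dim V_{1/2}$ vanishes only for $V=\C$. For $V=\C^n$ all this is evident,
with $K=U(n)$, $Z=S^{2n-1}$, $V_{1/2}=e^\perp$ and $F=\C P^{n-1}$.

The phase space $\cS$ is the space of Schwartz functions $\R\to V$, regarded as
a real vector space with the pairing $\ip fg=\re\int(f,g)\,dx$. The first
bracket is the constant operator $P=i$. The phase rotation, the translation and
the flow (\ref{nls}) are
\begin{equation}
X_0=iq,\qquad X_1=q_x,\qquad X_2=-i\big(q_{xx}+2\{q,q,q\}\big).
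\end{equation}
They have the form $X_k=P\nabla H_k$, with
\begin{equation}
H_0=\tfrac12\ip qq,\quad H_1=\tfrac12\ip q{-iq_x},\quad
H_2=\tfrac12\ip{q_x}{q_x}-\tfrac12\ip{\{q,q,q\}}q .
\end{equation}

Let $\cS^c$ be the complexification of $\cS$, which is the space of independent
fields $(q,r)$. Real multilinear objects, including $P$, are extended to it by
linearity. By a \emph{bracket} on an open set $U\subset\cS$ we mean any smooth
map $(q,f)\mapsto Q_qf$ from $U\times\cS$ to $\cS^c$ that is linear in $f$ and
skew. The bracket of two functionals is then $\ip{\nabla G_1}{Q\nabla G_2}$. We
call $Q$ \emph{real} if it takes values in $\cS$, and \emph{invariant} if
$Q_{kq}\,kf=k\,Q_qf$ for $k\in K$. The brackets of \cite{BFGZ} are brackets in
this sense, because each $\pa_x^{-1}$ stands between two Schwartz functions.

Write $D_v$ for the derivative with respect to $q$ in the direction $v$, and put
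\begin{align}
J(Q,Q')(f,g,h)&=\ip f{(D_{Q'h}Q)g}+\text{cyclic permutations of }f,g,h,\\
\ip f{(L_XQ)g}&=\ip f{(D_XQ)g}-\ip f{D_{Qg}X}+\ip g{D_{Qf}X}.\label{lie}
\end{align}
We say that $Q$ is \emph{admissible} if
\begin{equation}\label{adm}
J(Q,Q)=0,\qquad J(Q,P)=0,\qquad L_{X_k}Q=0\quad(k=0,1,2).
\end{equation}
The first two conditions are the Jacobi identity and the compatibility with $P$,
smeared with test functions. Given these, the third follows from the Lenard
relations
\begin{equation}\label{lenard}
Q\nabla H_0=X_1,\qquad Q\nabla H_1=X_2 .
\end{equation}
It also follows if $Q$ is preserved by phase rotations and translations and
$X_2=Q\nabla G$ for some Hamiltonian $G$. Both facts are proved in the Appendix.

Fix a connected open subset $\Lambda$ of the upper half plane, as small as
desired. Let $\cM\cong\Lambda\times\R\times Z$ be the manifold of solitons
\begin{equation}\label{sol}
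q=\phi(x-x_0)\,e,\qquad \phi(x)=\eta\, e^{i\xi x}\sech\eta x,\qquad
\la=\xi+i\eta\in\Lambda,\quad x_0\in\R,\quad e\in Z,
\end{equation}
and let $\cM_\la$ be its fibre over $\la$. The argument uses only three
properties of $\cM$, which we state in a form that also fits the DNLS system.

\begin{itemize}
\item[(S1)] $\cM\subset P\cS$, and $X_2-2\xi X_1+|\la|^2X_0=0$ on $\cM$.

\item[(S2)] On $\cM$ one has $H_0\ne0$ and $dH_k=\im(\la^k\mu\,d\la)$ for
$k=0,1,2$. Here $\mu=1/s$ for a holomorphic function $s(\la)$ without zeros, and
\begin{equation}\label{kappa}
\kappa:=\re\big(12s-6\Delta s'+\Delta^2s''\big)\neq0,\qquad \Delta:=\la-\bla .
\end{equation}

\item[(S3)] Let $A$ be the linearization at $q\in\cM_\la$ of the vector field
$X_2-2\xi X_1+|\la|^2X_0$, with $\la$ held fixed. The kernel of $A$ in $\cS$ is
$T_q\cM_\la$.
\end{itemize}

Property (S1) is the equation $(\pa_x-i\xi)^2\phi+2|\phi|^2\phi=\eta^2\phi$.
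Integration gives $H_0=\eta$, $H_1=\xi\eta$ and $H_2=\xi^2\eta-\eta^3/3$, so
(S2) holds with $\mu=1$ and $\kappa=12$.

To prove (S3), note that the linearization $2\{q,q,v\}+\{q,v,q\}$ of the cubic
term preserves $\C e$, equals $|\phi|^2v$ on $V_{1/2}$, and vanishes on $V_0$.
So the ordinary differential equation $Av=0$ splits along (\ref{peirce}). As
$x\to+\infty$ its coefficients tend to those of
$v_{xx}-2i\xi v_x-|\la|^2v=0$, whose exponents $i\xi\pm\eta$ are hyperbolic.
Therefore, in each summand, the solutions that decay at $+\infty$ form a real
space with the dimension of that summand \cite{Coppel}. In $\C e$ they are
spanned by $iq$ and $q_x$. In $V_{1/2}$ they are the functions $\phi(x-x_0)v$
with constant $v$. In $V_0$ the equation is exactly the limiting one, and no
nonzero solution decays at both ends. This gives (S3).

Let us now show that an admissible bracket, defined on an open set containing
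$\cM$, induces a recursion operator on $\cM$. Put
\begin{equation}
\Om(u,v)=\ip{P^{-1}u}v\qquad(u\in P\cS,\ v\in\cS),
\end{equation}
so that $\Om(X_k,\cdot)=dH_k$ on $\cM$. Write $T=T_q\cM$, and let
$\cE\subset T$ be the plane spanned by $X_0$ and $X_1$.

The form $\Om$ is nondegenerate on $T$. Indeed, $T$ is the $\Om$-orthogonal sum
of $\phi V_{1/2}$ and a four dimensional space of functions with values in
$\C e$. On the first summand $\Om(i\phi v,\phi v)=2H_0\,(v,v)$. On the second,
$dH_0$ and $dH_1$ vanish on $\cE$ and are independent. We also see that the
$\Om$-orthogonal of $\cE$ in $T$ is $T_q\cM_\la$.

Differentiating (S1) along $u\in T$ gives
$Au=2\,d\xi(u)X_1-d|\la|^2(u)X_0$. Hence $AT=\cE$ and $A^2T=0$. Since the $X_k$
preserve $P$, we have $AP+PA^*=0$. So $A$ also preserves the $\Om$-orthogonal
complement of $T$ in $\cS$, and by (S3) it is injective there. It follows that
\begin{equation}\label{genker}
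\ker A^2=T .
\end{equation}
The vector field in (S3) vanishes at $q$ and preserves $Q$, so (\ref{lie}) gives
$AQ+QA^*=0$ at $q$. Thus
\begin{equation}
N=QP^{-1}
\end{equation}
commutes with $A$ on $P\cS$. From now on tangent spaces are complexified. By
(\ref{genker}) and $AT=\cE$,
\begin{equation}\label{NT}
NT\subset T,\qquad N\cE\subset\cE .
\end{equation}
So $N$ is a smooth field of operators on $\cM$. It is symmetric with respect to
$\Om$, because $Q$ is skew, and therefore it preserves $T\cM_\la$ as well. In
the Appendix we deduce from (\ref{adm}) that, on $\cM$,
\begin{itemize}
\item[(N1)] the Nijenhuis torsion of $N$ vanishes;
\item[(N2)] all the two-forms $\Om_j=\Om(N^j\cdot,\cdot)$, $j\ge0$, are closed;
\item[(N3)] $L_{X_k}N=0$ and the one-form $N^*dH_k$ is closed, for $k=0,1,2$.
\end{itemize}

\subsection{The $sl(2)$ case}

We first find how $N$ acts on the soliton parameter. This is the whole story for
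$V=\C$, and the computation is valid for every $V$.

By (\ref{NT}), $N^*$ preserves the span of $dH_0$ and $dH_1$, which is the span
of $d\la$ and $d\bla$. So
\begin{equation}
N^*d\la=a\,d\la+b\,d\bla,\qquad N^*d\bla=\tilde b\,d\la+\tilde a\,d\bla .
\end{equation}
The forms $N^*dH_k$ are closed and vanish along the connected fibres $\cM_\la$,
so the four coefficients are functions on $\Lambda$. Write $\pa=\pa/\pa\la$ and
$\bpa=\pa/\pa\bla$. By (S2) and (N3), the form
$p(\la)\mu\,N^*d\la-p(\bla)\bar\mu\,N^*d\bla$ is closed for every polynomial $p$
of degree at most two. This means
\begin{equation}
p(\la)\big(\pa(\mu b)-\mu\,\bpa a\big)+p'(\la)\,\mu b
+p(\bla)\big(\bpa(\bar\mu\tilde b)-\bar\mu\,\pa\tilde a\big)
+p'(\bla)\,\bar\mu\tilde b=0 .
\end{equation}
At a given point, the choice $p(z)=(z-\la)(z-\bla)$ gives
$\mu b=\bar\mu\tilde b=:B$. The choices $p(z)=z-\bla$ and $p(z)=z-\la$ then give
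\begin{equation}\label{CR}
\bpa a=s\Big(\pa B+\frac{2B}\Delta\Big),\qquad
\pa\tilde a=\bar s\Big(\bpa B-\frac{2B}\Delta\Big).
\end{equation}

By (N1) the operator induced on $\Lambda$ has no torsion. One of the two
components of this condition is
\begin{equation}\label{tor2}
(a-\tilde a)\,\bpa a-b\,\pa(a+\tilde a)+\bpa(b\tilde b)=0 .
\end{equation}
The other is obtained by exchanging $(\la,s,a,b)$ with
$(\bla,\bar s,\tilde a,\tilde b)$. Insert $b=sB$, $\tilde b=\bar sB$ and
(\ref{CR}) into (\ref{tor2}). With $\delta=a-\tilde a$ the result is
\begin{equation}
\delta\,\pa B-B\,\pa\delta+\frac{2\delta B}{\Delta}
+\Big(\frac{4\bar s}\Delta+\overline{s'}\Big)B^2=0 .
\end{equation}
Suppose $B\ne0$ on an open set, and put $W=\delta/(B\Delta^2)$ there. The last
equation and its companion become
\begin{equation}
\pa W=\frac{4\bar s}{\Delta^3}+\frac{\overline{s'}}{\Delta^2},\qquad
\bpa W=\frac{4s}{\Delta^3}-\frac{s'}{\Delta^2}.
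\end{equation}
They give $\bpa\pa W-\pa\bpa W=2\kappa/\Delta^4$, which contradicts
(\ref{kappa}). So $B\equiv0$, and (\ref{CR}) reduces to the Cauchy--Riemann
equations. We have shown that for every admissible bracket
\begin{equation}\label{hol}
N^*d\la=a\,d\la,\qquad N^*d\bla=\tilde a\,d\bla,\qquad \bpa a=0,\quad
\pa\tilde a=0 .
\end{equation}
If $Q$ is real, then $\tilde a=\bar a$.

For $V=\C$ nonconstant functions $a$ do occur. Let $\pa_x^{-1}$ have the skew
kernel $\frac12{\rm sgn}(x-y)$. Up to a constant factor, the second bracket of
\cite{Magri,BFGZ} is
\begin{equation}
Qf=f_x+2q\,\pa_x^{-1}(\bar qf-q\bar f).
\end{equation}
It is real and invariant, it satisfies (\ref{lenard}), and by those references
it is Poisson and compatible with $P$. It has $a=\la$, and the third bracket
$QP^{-1}Q$ has $a=\la^2$.

\subsection{The $sl(n+1)$ case}

Now let $V\ne\C$, so that $m\ge1$, and assume that $Q$ is real or invariant. We
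shall prove that $a=\tilde a$.

The quotient of $\cM_\la$ by the flows of $X_0$ and $X_1$ is $F$, with tangent
space $T\cM_\la/\cE$. By (\ref{NT}) and (N3), the tensors $\Om$, $\Om_1$ and $N$
descend from $\cM_\la$ to $F$. They give a $K$-invariant symplectic form
$\omega$, a closed form $\omega_1$, and an operator $R$ without torsion such
that $\omega_1=\omega(R\cdot,\cdot)$. All three depend smoothly on $\la$. On
$T/T\cM_\la$ the operator $N$ has the eigenvalues $a$ and $\tilde a$, and by
symmetry it has the same eigenvalues on $\cE$. So the spectrum of $N$ consists
of $a$, $\tilde a$ and the spectrum of $R$.

Since $F$ is a flag manifold, a tangent space of $F$ is the sum of $m$ root
planes. They are pairwise inequivalent representations of a maximal torus of
$K$. An invariant two-form is therefore block diagonal, and it equals
$\nu_j\,\omega$ on the $j$-th plane for some constants $\nu_j$. Fix the
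two-sphere $\Sigma\subset F$ that is tangent to the first plane and is an orbit
of the corresponding root subgroup. Let $\hat\Sigma\subset Z$ be its preimage.
For $V=\C^n$ these are a projective line and a three-sphere.

Suppose that $a(\la_0)\ne\tilde a(\la_0)$ for some $\la_0$. We claim that,
possibly after exchanging the roles of $a$ and $\tilde a$, there is a circle
$\Gamma\subset\C$ with the following property for all $\la$ near $\la_0$:
\begin{itemize}
\item[($*$)] $\Gamma$ avoids the spectrum of $N$ on $\cM_\la$, it encloses $a$
but not $\tilde a$, and the spectral projector of $R$ for the interior of
$\Gamma$ annihilates $T\Sigma$.
\end{itemize}

If $Q$ is invariant, then so is $\omega_1$. The eigenvalues $\nu_j(\la)$ of $R$
are then constant on $F$, and $R=\nu_1(\la)$ on $T\Sigma$. One of $a(\la_0)$ and
$\tilde a(\la_0)$, say the first, differs from $\nu_1(\la_0)$. A small circle
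around it satisfies ($*$).

If $Q$ is real, we show that the spectrum of $R$ is real, for every $\la$. We
use Theorem~6.1 of \cite{BKM}: \emph{if a real Nijenhuis operator on a closed
connected manifold has a non-real eigenvalue $z$ at one point, then $z$ is an
eigenvalue at every point}. For such a $z$ the form $\omega_1-z\omega$ would be
degenerate everywhere, so its $m$-th power would vanish. On the other hand,
averaging over $K$ replaces $\omega_1$ by a cohomologous real invariant form,
whose constants $\nu_j$ are real. Hence
\begin{equation}
\int_F(\omega_1-z\omega)^m=\prod_{j=1}^m(\nu_j-z)\int_F\omega^m\ne0 .
\end{equation}
So $R$ has only real eigenvalues. Now $a(\la_0)\neq\tilde a(\la_0)$ says that
$a(\la_0)$ is not real, and a circle around it that misses the real axis
satisfies ($*$).

In both cases define, for $\la$ near $\la_0$,
\begin{equation}
\Pi=\frac1{2\pi i}\oint_\Gamma(z-N)^{-1}dz,\qquad \Xi=\Om(\Pi\cdot,\cdot).
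\end{equation}
The two-form $\Xi$ is closed. Indeed, at a fixed point of $\cM$ the exterior
derivative of $\Om((z-N)^{-1}\cdot,\cdot)$ is a rational function of $z$. For
large $z$ it equals $\sum_jz^{-j-1}d\Om_j$, which is zero by (N2).

Consider the copies $\{\la\}\times\{0\}\times\hat\Sigma$ of $\hat\Sigma$ in
$\cM$. If $u$ and $v$ are tangent to one of them, then $\Pi u\in\cE$ by ($*$),
and so $\Xi(u,v)=0$. Thus $\Xi$ vanishes on every copy. Cartan's formula then
shows that the restriction $\beta$ of $\Xi(\pa/\pa\xi,\cdot)$ to the copy over
$\la_0$ is a closed one-form. By (S2), (\ref{hol}) and ($*$),
\begin{equation}
\Xi(X_0,\cdot)=\Pi^*dH_0=\frac{\mu}{2i}\,d\la ,\qquad\text{so that}\qquad
\beta(X_0)=-\frac{\mu(\la_0)}{2i}\neq0 .
\end{equation}

No such $\beta$ exists. Let $\vartheta$ be the one-form
$\vartheta_e(v)=\re(ie,v)$ on $Z$. Then $\vartheta(X_0)=1$, and
$d\vartheta(u,v)=2\re(iu,v)$ has the kernel $\R X_0$. So $d\vartheta$ descends
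to an invariant symplectic form on $F$, which is nonzero on each root plane.
Hence $\vartheta\wedge d\vartheta$ is a volume form on $\hat\Sigma$.
Contraction with $X_0$ shows that
$\beta\wedge d\vartheta=\beta(X_0)\,\vartheta\wedge d\vartheta$, and Stokes'
theorem gives the contradiction
\begin{equation}
0=\int_{\hat\Sigma}\beta\wedge d\vartheta
=\beta(X_0)\int_{\hat\Sigma}\vartheta\wedge d\vartheta\ne0 .
\end{equation}

Therefore $a=\tilde a$ on $\Lambda$. By (\ref{hol}) this function is both
holomorphic and antiholomorphic, so it is a constant $c$. Then
$N^*dH_k=c\,dH_k$, that is, $NX_k=cX_k$. We have proved the following.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $V\ne\C$, for instance $V=\C^n$ with $n\ge2$. Let $Q$
be an admissible bracket for (\ref{nls}), defined on an open set that contains
the solitons with $\la\in\Lambda$. If $Q$ is real or invariant, there is a
constant $c$ such that at all these solitons}
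\begin{equation}\label{triv}
Q\nabla H_k=c\,X_k,\qquad k=0,1,2 .
\end{equation}

By (S1), the vectors $X_0$, $X_1$ and $X_2$ are pairwise independent at the
solitons with $\xi\ne0$. So (\ref{triv}) excludes each of the relations
(\ref{lenard}) of a second bracket, and also the relation $Q\nabla H_0=X_2$ of a
third one. A different second Hamiltonian does not help. If $X_2=Q\nabla G$,
with $G$ invariant under $K$ and translations, then $N^*dG=dH_2$ on $\cM$, and
so $H_2=cG+{\rm const}$ there. Together with the previous subsection this shows
that \emph{the system (\ref{nls}) has a real or an invariant compatible Poisson
bracket obeying (\ref{lenard}) if and only if $V=\C$}.

The theorem also applies to the complex $sl(n+1)$ system. A bracket that depends
holomorphically on the independent fields $(q,r)$ restricts to a bracket on
$r=-\bar q$, with the same identities. So for $n\ge2$ no second structure is
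$GL(n)$-invariant. The failure of a common kernel observed in \cite{BFGZ} is the
special case in which $n=2$ and $Q$ is given by the usual formula.

Neither the hypothesis nor the conclusion can be simplified. The $sl(3)$
brackets of \cite{BFGZ} escape the theorem by being neither invariant nor real:
in them, the conjugate of $\{r_1(x),r_2(y)\}_2$ differs from
$\{q_1(x),q_2(y)\}_2$ by $\pm q_1(y)q_2(x)$. And (\ref{triv}) cannot be replaced
by $Q=cP$, because $P+X_0\wedge X_1$ is admissible, real and invariant.

\section{DNLS}

On the slice $r=i\bar q/2$, and after $t\to-it$, the $sl(n+1)$ DNLS equations of
\cite{Fordy,BFGZ} become
\begin{equation}\label{dnls}
iq_t=q_{xx}+i\{q,q,q\}_x .
\end{equation}
Again we allow any simple $V$. The sign of the nonlinearity is reversed by
$x\to-x$, so both definite reductions are included. The first bracket is now the
local one, $P=\pa_x$, which is called $P_3$ in \cite{BFGZ}. The space $P\cS$
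consists of the functions with zero integral. The flows are
\begin{equation}
X_0=iq,\qquad X_1=q_x,\qquad X_2=-iq_{xx}+\{q,q,q\}_x ,
\end{equation}
and they all preserve $P$. They have the form $X_k=P\nabla H_k$, with
\begin{equation}
H_0=\tfrac12\ip{i\pa_x^{-1}q}q,\quad H_1=\tfrac12\ip qq,\quad
H_2=\tfrac12\ip q{-iq_x}+\tfrac14\ip{\{q,q,q\}}q .
\end{equation}
The functional $H_0$ is used only on $P\cS$, where $\pa_x^{-1}$ is unambiguous.
Admissible brackets are defined by (\ref{adm}), as before.

The solitons \cite{KN} are $q=\phi(x-x_0)e$, with $e\in Z$ and
\begin{equation}\label{dsol}
\phi=\psi\,\exp\Big(i\xi x-\frac{3i}4\int_0^x\rho\Big),\qquad
\psi^2=\rho=\frac{4\eta^2}{|\la|\cosh2\eta x-\xi}.
\end{equation}
Let us check the three properties. The equation in (S1) reads
\begin{equation}\label{stat}
\phi''+i(\rho\phi)'-2i\xi\phi'-|\la|^2\phi=0 .
\end{equation}
With the phase given in (\ref{dsol}) it reduces to
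$\psi''=(\eta^2+\xi\rho-\frac3{16}\rho^2)\psi$. This follows from the relation
$\psi'^2=(\eta^2+\frac12\xi\rho-\frac1{16}\rho^2)\psi^2$, which (\ref{dsol})
satisfies. Integrating (\ref{stat}) over the line gives $\int\phi=0$, so
$\cM\subset P\cS$ and (S1) holds.

The last two relations for $\psi$ imply
$(\psi'/\psi)'=\frac12\xi\rho-\frac18\rho^2$. Hence
\begin{equation}
H_1=\tfrac12\int\rho\,dx=2(\pi-\arg\la),\qquad
H_2=\int\big(\tfrac12\xi\rho-\tfrac18\rho^2\big)dx=-2\eta .
\end{equation}
Pairing $\nabla H_2-2\xi\nabla H_1+|\la|^2\nabla H_0=0$ with $q$ gives
$|\la|^2H_0=H_2$, that is, $H_0=2\im(1/\la)\ne0$. So (S2) holds with
\begin{equation}
\mu=-\frac2{\la^2},\qquad \kappa=-6\xi^2-2\eta^2\ne0 .
\end{equation}

Finally, the equation $Av=0$ splits along (\ref{peirce}) and has the same
limiting equation as in Section~I, so the proof of (S3) is unchanged.

\subsection{The $sl(2)$ case}

Since (S1)--(S3) hold, every admissible bracket satisfies (\ref{hol}). For
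$V=\C$, the brackets $P_2$ and $P_4$ of \cite{BFGZ} are, up to constant factors,
\begin{equation}
Q_-f=if+q\,\pa_x^{-1}(\bar qf-q\bar f),\qquad
Q_+f=\pa_x\big(-if_x+q\,\pa_x^{-1}(\bar qf_x+q\bar f_x)\big),
\end{equation}
with the skew kernel. They are Poisson and compatible with $P$
\cite{BFGZ,WHV}, and they are visibly real and invariant. They satisfy
\begin{equation}\label{dlenard}
Q_-\nabla H_1=X_0,\qquad Q_-\nabla H_2=X_1,\qquad Q_+\nabla H_1=X_2 .
\end{equation}
So they are admissible, with $a=1/\la$ and $a=\la$ respectively.

\subsection{The $sl(n+1)$ case}

The argument of Section~I.II used nothing about the equation beyond (S1)--(S3).
It therefore gives the following.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $V\ne\C$. Let $Q$ be an admissible bracket for
(\ref{dnls}), defined on an open set that contains the solitons (\ref{dsol})
with $\la\in\Lambda$. If $Q$ is real or invariant, there is a constant $c$ such
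that $Q\nabla H_k=cX_k$, for $k=0,1,2$, at all these solitons.}

\medskip
By the Appendix, a compatible Poisson bracket is admissible if it obeys the
first two relations (\ref{dlenard}). It is also admissible if it obeys the third
one and is preserved by phase rotations. Each of these relations contradicts
Theorem~2. Hence \emph{the brackets $P_2$ and $P_4$ of the DNLS system have a
real or an invariant counterpart if and only if $V=\C$}.

\section{Appendix}

Here we collect the identities used in the text. They are versions of standard
facts of Poisson--Nijenhuis geometry \cite{MM}, and we derive them because $N$
is available only along $\cM$.

Let $h=\nabla G$ depend smoothly on $q$, and insert $X=Qh$ in (\ref{lie}). The
terms that contain the Hessian of $G$ cancel by its symmetry, and one is left
with
\begin{equation}
\ip f{(L_{Qh}Q)g}=J(Q,Q)(f,g,h).
\end{equation}
Replacing $Q$ by $Q+tP$ and taking the terms linear in $t$, we get
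\begin{equation}
\ip f{(L_{Ph}Q+L_{Qh}P)g}=J(Q,P)(f,g,h).
\end{equation}
Let $Q$ be Poisson and compatible with $P$. The first identity shows that
$Q\nabla G$ preserves $Q$. If $Q\nabla H_j=X_k$, then $X_k$ preserves both $Q$
and $P$, and the second identity shows that $X_j$ preserves $Q$ too. This proves
the criteria for admissibility given in Sections I and II.

Next let $Q$ be admissible. On $\cM$, the forms $\Om$ and $\Om_1$ are the
restrictions of two forms on $U\cap P\cS$. The first is constant, and the second
is $(Pf,Pg)\mapsto\ip f{Qg}$. The exterior derivative of the second, evaluated
on $Pf,Pg,Ph$, is $J(Q,P)(f,g,h)=0$. Its Lie derivative along $X_k$ is
$\ip f{(L_{X_k}Q)g}=0$. So $\Om$ and $\Om_1$ are closed, and they are preserved
by the $X_k$, which are tangent to $\cM$. It follows that $L_{X_k}N=0$ and that
$N^*dH_k=\Om_1(X_k,\cdot)$ is closed. This is (N3).

The torsion of $N$ is
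\begin{equation}
\tau(u,v)=[Nu,Nv]-N\big([Nu,v]+[u,Nv]-N[u,v]\big).
\end{equation}
Regard the vector fields $u=Pf$, $v=Pg$ and $w=Ph$ on $\cM$ as functions with
values in $P\cS^c$, so that $[u,v]=D_uv-D_vu$. By (\ref{NT}), the function
\begin{equation}
y=(D_uQ)g-(D_vQ)f=D_u(Nv)-D_v(Nu)-N[u,v]
\end{equation}
also takes values in $P\cS^c$. Expanding the commutators gives
\begin{equation}
\tau(u,v)=(D_{Qf}Q)g-(D_{Qg}Q)f-QP^{-1}y .
\end{equation}
By (\ref{NT}) we can write $Qh=P\ell$. Skewness and $J(Q,P)(f,g,\ell)=0$ give
\begin{equation}
\ip h{QP^{-1}y}=\ip\ell y=\ip f{(D_{P\ell}Q)g}=\ip f{(D_{Qh}Q)g}.
\end{equation}
Therefore $\Om(w,\tau(u,v))=-J(Q,Q)(f,g,h)=0$. Since $\Om$ is nondegenerate on
$\cM$, this is (N1).

Finally, writing out each exterior derivative in terms of commutators of vector
fields gives
\begin{equation}
\begin{split}
d\Om_{j+2}(u,v,w)={}&d\Om_{j+1}(Nu,v,w)+d\Om_{j+1}(u,Nv,w)\\
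&-d\Om_j(Nu,Nv,w)-\Om_j(\tau(u,v),w).
\end{split}
\end{equation}
Since $\Om_0$ and $\Om_1$ are closed and $\tau=0$, (N2) follows by induction.

\begin{thebibliography}{99}\small
\bibitem{FK} A.P. Fordy and P.P. Kulish, {\sl Commun. Math. Phys.} {\bf 89}
(1983) 427.
\bibitem{AGZ} H. Aratyn, J.F. Gomes and A.H. Zimerman, {\sl J. Math. Phys.}
{\bf 36} (1995) 3419.
\bibitem{DSK} A. De Sole and V.G. Kac, {\sl Non-local Poisson structures and
applications to the theory of integrable systems}, arXiv:1302.0148.
\bibitem{DSKV} A. De Sole, V.G. Kac and D. Valeri, {\sl Dirac reduction for
Poisson vertex algebras}, arXiv:1306.6589; {\sl Integrability of Dirac reduced
bi-Hamiltonian equations}, arXiv:1401.6006.
\bibitem{BFGZ} H.S. Blas Achic, L.A. Ferreira, J.F. Gomes and A.H. Zimerman,
{\sl Some comments on the bi(tri)-Hamiltonian structure of Generalized AKNS and
DNLS hierarchies}, solv-int/9701012.
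\bibitem{Magri} F. Magri, {\sl J. Math. Phys.} {\bf 19} (1978) 1156.
\bibitem{WHV} R. Willox, W. Hereman and F. Verheest, {\sl Complete integrability
of a modified vector derivative nonlinear Schr\"odinger equation},
solv-int/9407002.
\bibitem{Fordy} A.P. Fordy, {\sl J. Phys.} {\bf A17} (1984) 1235.
\bibitem{Brouzet} R. Brouzet, {\sl J. Math. Phys.} {\bf 34} (1993) 1309.
\bibitem{Fernandes} R.L. Fernandes, {\sl J. Dynam. Differential Equations}
{\bf 6} (1994) 53.
\bibitem{BB} H. Boualem and R. Brouzet, {\sl Generically, Arnold--Liouville
systems cannot be bi-Hamiltonian}, arXiv:2105.11123.
\bibitem{FO} B. Fuchssteiner and G. Oevel, {\sl Rev. Math. Phys.} {\bf 1} (1989)
415.
\bibitem{Weinstein} M.I. Weinstein, {\sl SIAM J. Math. Anal.} {\bf 16} (1985)
472.
\bibitem{DH} J.J. Duistermaat and G.J. Heckman, {\sl Invent. Math.} {\bf 69}
(1982) 259.
\bibitem{BKM} A.V. Bolsinov, A.Yu. Konyaev and V.S. Matveev, {\sl Nijenhuis
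geometry}, {\sl Adv. Math.} {\bf 394} (2022) 108001, arXiv:1903.04603.
\bibitem{Manakov} S.V. Manakov, {\sl Sov. Phys. JETP} {\bf 38} (1974) 248.
\bibitem{Svinolupov} S.I. Svinolupov, {\sl Commun. Math. Phys.} {\bf 143} (1992)
559.
\bibitem{Loos} O. Loos, {\sl Bounded Symmetric Domains and Jordan Pairs},
University of California, Irvine, 1977.
\bibitem{Coppel} W.A. Coppel, {\sl Dichotomies in Stability Theory}, Lecture
Notes in Math. 629, Springer, 1978.
\bibitem{KN} D.J. Kaup and A.C. Newell, {\sl J. Math. Phys.} {\bf 19} (1978)
798.
\bibitem{MM} F. Magri and C. Morosi, {\sl A geometrical characterization of
integrable Hamiltonian systems through the theory of Poisson--Nijenhuis
manifolds}, Quaderno S19, Universit\`a di Milano, 1984.
\end{thebibliography}

\end{document}
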